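\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\Pp}{\mathbb P}
\newcommand{\les}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\nab}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\us}{u^{\rm s}}
\newcommand{\uf}{u^{\rm f}}
\newcommand{\uw}{u^{\rm w}}
\newcommand{\ur}{u^{\rm r}}
\newcommand{\BB}{\mathcal B}
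\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\kk}{\mathsf k}
\newcommand{\nn}{\mathsf n}
\newcommand{\ww}{\mathsf w}

\begin{document}

\title[Global well-posedness for hyperbolic liquid crystal]
{Global well-posedness of 2-D Ericksen-Leslie's hyperbolic liquid crystal model for unweighted data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simplified hyperbolic Ericksen-Leslie system in the plane, which couples the Navier-Stokes equations to a wave map into $\Ss^1$. We prove global well-posedness and scattering when the first derivatives of the director are initially small in $H^N\cap L^p$, for any $p<2$, and the initial velocity is an arbitrarily large element of $H^N\cap\dot H^{-\delta}$, $\delta>1/2$. No weights or vector fields are used. The proof has two main ingredients: (i) a ghost weight and an energy correction built from the plane wave decomposition of the solution itself; (ii) bilinear null form estimates that propagate an arbitrarily slow rate of dispersion.
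\end{abstract}

\maketitle

\section{Introduction}

The hydrodynamic theory of nematic liquid crystals is due to Ericksen \cite{E} and Leslie \cite{L}. Its unknowns are the velocity $u$ and a unit vector field $d$, the mean direction of the molecules. When the inertia of the molecules is retained, $d$ obeys an equation of wave map type. If the only Leslie stress is the Newtonian viscosity, the system is
\begin{equation}\label{EL}
\left\{\begin{aligned}
&D_tu+\nab\Pi=\Delta u-\dv(\nab d\odot\nab d),\qquad \dv u=0,\\
&D_t^2d-\Delta d=(|\nab d|^2-|D_td|^2)d,
\end{aligned}\right.
\end{equation}
where $D_t=\pa_t+u\cdot\nab$ and $\Pi$ is the pressure. The second equation is quasilinear and has no damping term.

Jiang and Luo \cite{JL} proved local well-posedness for the general hyperbolic system, and small data global existence in the presence of damping. In three dimensions, small global solutions of \eqref{EL} were constructed by Cai and Wang \cite{CW}. More general models were treated by Huang, Jiang, Luo and Zhao \cite{HJLZ1,HJLZ2}.

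In two dimensions, Huang, Jiang and Zhao \cite{HJZ} wrote $d=(\cos\phi,\sin\phi)$ and reduced \eqref{EL} to
\begin{equation}\label{sys}
\left\{\begin{aligned}
&D_tu+\nab\Pi=\Delta u-\dv(\nab\phi\otimes\nab\phi),\qquad \dv u=0,\\
&D_t^2\phi=\Delta\phi,\qquad (u,\phi,\pa_t\phi)|_{t=0}=(u_0,\phi_0,\phi_1).
\end{aligned}\right.
\end{equation}
They showed that data of size $\ep$, in a norm containing at least ten vector fields, give solutions up to time $e^{C/\ep}$. X.~Wang \cite{W} then found a null structure in the velocity equation and proved global existence and scattering. With $U_0=\phi_1+i|D|\phi_0$ and $N_0=10^5$, he assumes that
\begin{equation}\label{wang}
\|u_0\|_{H^{N_0+1}}+\|U_0\|_{H^{N_0}}+\||x|\nab u_0\|_{L^2}+\||x|\nab^{\le1}U_0\|_{L^2}+\|\nab^{\le11}U_0\|_{L^1}+\||x|\nab^{\le11}u_0\|_{L^1}
\end{equation}
is small. To our knowledge this is the best previous result for \eqref{sys}.

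Both works require data that are localized around a point, and both require a small velocity. We remove these two restrictions, and we weaken the integrability of the director data from $L^1$ to any $L^p$ with $p<2$.

\begin{theorem}\label{thm}
Let $1\le p<2$ and $\frac12<\delta<1$, and let $N$ be an integer with
\[N>1000\big/\min\{\tfrac1p-\tfrac12,\ \delta-\tfrac12\}.\]
For every $M>0$ there is $\ep>0$ such that, if $\dv u_0=0$ and
\begin{equation}\label{data}
\|u_0\|_{H^N\cap\dot H^{-\delta}}\le M,\qquad \|(\phi_1,\nab\phi_0)\|_{H^N\cap L^p}\le\ep,
\end{equation}
then \eqref{sys} has a unique global solution with $(u,\nab_{t,x}\phi)\in C([0,\infty);H^N)$ and $\nab u\in L^2_{\rm loc}([0,\infty);H^N)$. For some $C,c>0$ it satisfies:

(i) Energy bounds:
\[\|(u,\nab_{t,x}\phi)(t)\|_{H^N}\le C\br t^{1/N}.\]

(ii) Decay and scattering: there is a solution $\phi_+$ of the free wave equation such that
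\[\|u(t)\|_{H^{N-1}}+\|\nab_{t,x}(\phi-\phi_+)(t)\|_{H^{N-1}}\le C\br t^{-c}.\]
\end{theorem}

\begin{remark}
Smallness of \eqref{wang} implies \eqref{data} with $p=4/3$, $\delta=3/4$ and $N=4001$. The condition \eqref{data} is translation invariant. It admits small multiples of $\sum_k k^{-a}\varphi(x-x_k)$ as director data, for any $a>1/2$, any bump function $\varphi$ and arbitrarily distant centers $x_k$. It also admits every divergence free $u_0\in H^N\cap L^q$ with $1\le q<4/3$. The sharp pointwise decay rates of \cite{W} reflect the localization of the data, and we do not claim them here.
\end{remark}

\begin{remark}
We do not reach the endpoint statement, in which the data are only small in $H^N$. The assumption $p<2$ enters at one place, in Lemma \ref{lem-null}. Like \eqref{wang}, our hypothesis also restricts the low frequencies of the data, which the norm of \cite{HJZ} does not. The numerical constants have not been optimized.
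\end{remark}

For $p$ near $2$, the angle $\phi$ disperses hardly better than a general free wave of finite energy. We therefore have no bound on $\nab u$ in $L^1_tL^\infty_x$, and no preferred light cone. The proof rests on the following points.

\medskip
\emph{1. The momentum variable.} The unknown $u+\Pp(D_t\phi\,\nab\phi)$, a classical Clebsch type variable, expresses the main part of $u$ through a null form in $\phi$. This is a physical space version of the null structure and the normal form of \cite{W}.

\medskip
\emph{2. A ghost weight adapted to the solution.} Alinhac's weight \cite{A}, which is used in \cite{HJZ}, is a function of $t-|x|$. We decompose $\phi$ into plane waves, and give each null plane a weight determined by the amplitude it carries. The pairing of plane waves with energy on null planes comes from Tataru's work on wave maps \cite{T}. Here it is placed inside a quasilinear energy estimate.

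\medskip
\emph{3. An energy correction depending on amplitudes.} For each pair of plane waves, the dangerous term in the energy estimate is a flux across one of the two planes, up to terms that the weight controls. We absorb this flux when that wave has the larger amplitude. Otherwise we integrate by parts, as in a normal form \cite{S}. The choice does not depend on the direction of the high frequency wave, so no pseudodifferential calculus is needed.

\medskip
\emph{4. Self-improving decay.} At time $T$ the wave splits into two parts. The part produced before time $T^{3/8}$ has dispersed, and the rest is small. The interaction is effectively cubic and $3\cdot\frac38>1$, so any sufficiently slow power rate of decay reproduces itself.

\medskip
Section \ref{s2} reformulates the system. Section \ref{s3} states the bootstrap proposition and deduces Theorem \ref{thm} from it. Section \ref{s4} collects estimates for free waves. The decay estimates are proved in Section \ref{s5} and the energy estimates in Section \ref{s6}. Section \ref{s7} closes the bootstrap.

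\medskip
{\bf Notations.} Implicit constants may depend on $p,\delta,N$. The numbers $\la,\mu,\theta,T$ are powers of $2$. We write $\lmin,\lmax$ for the minimum and maximum of $\la_1,\la_2$. The Littlewood-Paley projection $P_\la$ has a radial symbol supported in $\la/2\le|\xi|\le2\la$, and $y_\la=P_\la y$. For an arc $\La\subset\Ss^1$, $P_\La$ is the Fourier projection to $\xi/|\xi|\in\La$. The Leray projection is $\Pp$. We set
\[a^\perp=(-a_2,a_1),\qquad a\times b=a^\perp\cdot b,\qquad Q(\psi,\psi')=\nab\psi\times\nab\psi'.\]
In $L^qX$ the first norm is taken in time.

\section{Reformulation}\label{s2}

In this section we write both equations of \eqref{sys} in integral form. Put $\dot\phi=D_t\phi$ and $W=(\dot\phi,\nab\phi)$. The energy law is
\begin{equation}\label{law}
\frac{d}{dt}\|(u,W)\|_{L^2}^2+2\|\nab u\|_{L^2}^2=0.
\end{equation}

\subsection{The wave profile}
Let $U=\dot\phi+i|D|\phi$ and $f=e^{-it|D|}U$. Then $\|f\|_{H^k}=\|W\|_{H^k}$ and
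\begin{equation}\label{prof}
\pa_tf=e^{-it|D|}F[u],\qquad F[V]:=-V\cdot\nab\dot\phi-i|D|(V\cdot\nab\phi).
\end{equation}
If $V=\nab^\perp\Psi$, then $\int (V\cdot\nab\psi)Z\,dx=\int\Psi\, Q(\psi,Z)\,dx$. Hence for divergence free $V$,
\begin{equation}\label{dual}
\Big|\int (V\cdot\nab\psi) Z\,dx\Big|\le\|V\|_{L^2}\||D|^{-1}Q(\psi,Z)\|_{L^2}.
\end{equation}

\subsection{The momentum}
Define
\[J=\Pp(\dot\phi\nab\phi)=\nab^\perp\Delta^{-1}Q(\dot\phi,\phi),\qquad v=u+J.\]
Since $D_t\nab\phi=\nab\dot\phi-\pa_l\phi\nab u_l$, the field $\tilde v=u+\dot\phi\nab\phi$ satisfies $D_t\tilde v+\tilde v_l\nab u_l=\Delta u$ modulo gradients. The operator on the left maps gradients to gradients. Therefore
\begin{equation}\label{mom}
\pa_tv-\Delta v=-\Delta J+S,\qquad S:=-\Pp(u\cdot\nab v+J_l\nab u_l),
\end{equation}
and so
\begin{equation}\label{urep}
u=\mathcal TJ+e^{t\Delta}v(0)+\int_0^te^{(t-t')\Delta}S\,dt',\qquad \mathcal TJ:=-J-\int_0^t\Delta e^{(t-t')\Delta}J\,dt'.
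\end{equation}
The operator $\mathcal T$ is bounded on $L^2_{t,x}$. The kernel of $\mathcal TP_\mu$ is a measure on $[0,\infty)\times\R^2$ whose total variation is bounded uniformly in $\mu$. Finally, the vorticity $\zeta=\nab\times u$ satisfies
\begin{equation}\label{vort}
D_t\zeta-\Delta\zeta=-Q(\Delta\phi,\phi).
\end{equation}

\section{Preliminaries and the main proposition}\label{s3}

\subsection{Function spaces}
We use the space $U^2H$ of \cite{KT,HHK}, where $H$ is a Hilbert space. An atom is a step function $\sum_k1_{I_k}(t)y_k$, with finitely many disjoint intervals $I_k$ and $\sum\|y_k\|_H^2\le1$. The norm is the infimum of $\sum|\mathsf c_i|$ over all representations $\sum\mathsf c_iy^i$ by atoms. It dominates the $L^\infty H$ norm. It is dominated by the initial value plus the total variation.

We will often use the following \emph{transference principle}, which is immediate for atoms. Suppose that $\mathcal N_t$ are seminorms, that $q\ge2$, and that $\|\mathcal N_t(y)\|_{L^q_t}\les\|y\|_H$ for constant $y$. Then $\|\mathcal N_t(y(t))\|_{L^q_t}\les\|y\|_{U^2H}$. For bilinear estimates we apply it to one argument at a time.

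\begin{lemma}\label{lem-U2}
Let $y:I\to H$ vanish at the left endpoint of $I$ and have Lipschitz constant $K$. Suppose that $\|y(t')-y(t)\|_H^2\le\mathfrak m([t,t'])$ for a measure $\mathfrak m$ without atoms and of mass at most $R^2$. Then $\|y\|_{U^2H}\les R\log(2+K|I|/R)$.
\end{lemma}
\begin{proof}
Divide $I$ into $2^l$ equal intervals, and let $y^{(l)}$ take on each of them the value of $y$ at its left endpoint. Then $y^{(l+1)}-y^{(l)}$ is a step function of $U^2H$ norm at most $\min(R,2^{-l/2}K|I|)$. Sum over $l$.
\end{proof}

\subsection{The bootstrap proposition and the proof of Theorem \ref{thm}}
Fix
\[\eta=\frac{1000}N,\qquad\si=\frac\eta{60},\qquad\kappa=\frac{\si}{100N},\qquad n=\lceil N/2\rceil,\qquad m=n+20.\]
Then $\eta<\min\{\frac1p-\frac12,\delta-\frac12\}<\frac12$. Also $m\ge1000$, $m+3\le2N/3$ and $N-1-m\ge N/3$.

We first consider data with
\begin{equation}\label{small}
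\|(u,W)(0)\|_{H^N}+\|u(0)\|_{\dot H^{-1/2-\eta}}+\sup_\la\br\la^{-2}\|P_\la U(0)\|_{L^p}\le\ep_0.
\end{equation}
Since $L^1\cap L^2\subset\dot H^{-1/2-\eta}$, this gives $\|v(0)\|_{H^N\cap\dot H^{-1/2-\eta}}\les\ep_0$.

Consider a solution on $[0,T_*]$. All time intervals below are intersected with $[0,T_*]$. Let $I_1=[0,2]$, and $I_T=[T,2T]$ for $T\ge2$. Then
\[f=U(0)+\sum_{T\ge1}f_T,\qquad f_T(t)=\int_{I_T\cap[0,t]}e^{-it'|D|}F[u]\,dt'.\]
On $I_T$ we split the velocity into a slow and a fast part, $u=\us+\uf$. Here $\us=0$ if $T=1$, and otherwise
\[\us=e^{t\Delta}v(0)+\int_0^{T/2}e^{(t-t')\Delta}S\,dt'.\]
Correspondingly $f_T=f_T^{\rm s}+f_T^{\rm f}$.

\begin{proposition}[Bootstrap proposition]\label{prop}
Assume \eqref{small} with $\ep_0$ sufficiently small, and let $\ep_1=\ep_0^{2/3}$. Suppose that for all $t\le T_*$ and all $T$,
\begin{gather}
\br t^{-\kappa}\big(\|(u,W)(t)\|_{H^N}+\|\nab u\|_{L^2([0,t];H^N)}\big)\le\ep_1,\label{H1}\\
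T^{2.8\si}\|f_T\|_{U^2L^2}+T^{\si/3}\|f_T\|_{U^2H^m}\le\ep_1,\label{H2}\\
T^{2\si}\|\uf\|_{L^2(I_T;L^2)}+\|S\|_{L^1\dot H^{-1/2-\eta}}\le\ep_1.\label{H3}
\end{gather}
Then the same bounds hold with $\ep_1/2$ in place of $\ep_1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
We use the local theory of \cite{JL}. Data $(u,W)(0)\in H^N$ give a unique local solution with $\nab u\in L^2H^N$, and it continues as long as $\|(u,W)\|_{H^N}$ stays bounded. Continuity in $H^N$, and the energy identities below, are justified by the usual regularization.

\emph{Step 1. Data satisfying \eqref{small}.} The left sides of \eqref{H1}--\eqref{H3} depend continuously on $T_*$, and they are $O(\ep_0)$ for small $T_*$. By Proposition \ref{prop}, the solution is global and these bounds hold for all time. This gives (i).

Interpolating \eqref{H1} with \eqref{H2} shows that $f$ oscillates by $O(T^{\kappa-\si/(3N)})$ in $H^{N-1}$ on $I_T$. So $f(t)$ converges in $H^{N-1}$ at a power rate.

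Next, on $I_T$ we have $\|\us\|_{L^2}\les T^{-1/4}$ and $\|\pa_t\uf\|_{L^2}\les T^{2\kappa}$. Averaging over subintervals of length $T^{-3\si/2}$ and using \eqref{H3}, we get $\|u(t)\|_{L^2}\les\br t^{-\si}$. Hence $\|u(t)\|_{H^{N-1}}\les\br t^{\kappa-\si/N}$. Since $\pa_t\phi=\dot\phi-u\cdot\nab\phi$, (ii) follows.

\emph{Step 2. Reduction to \eqref{small}.} Let $E=H^N\cap\dot H^{-\delta}$. Let $T_0$ be large, and suppose $\ep^2T_0\le1$. Consider a subinterval $[0,t]\subset[0,T_0]$ on which $\|W\|_{H^N}\le\ep^{1/2}$. There $\|\nab\phi\otimes\nab\phi\|_E\les\ep$. The product estimate $\|u\otimes u\|_{\dot H^k}\les\|u\|_{\dot H^{1/2}}\|u\|_{\dot H^{k+1/2}}$, valid for $k>-1$, gives
\[\frac d{dt}\|u\|_E^2+\|\nab u\|_E^2\les\|u\|_{\dot H^{1/2}}^4\|u\|_E^2+\ep^2.\]
By \eqref{law}, $\int\|u\|_{\dot H^{1/2}}^4dt$ is bounded in terms of $M$. So
\[\|u\|_{L^\infty E}^2+\|\nab u\|_{L^2E}^2\le K,\]
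where $K=K(M)$ does not depend on $T_0$.

We also have $\frac d{dt}\|W\|_{H^N}\les\|\nab u\|_{H^N}\|W\|_{H^N}$, so $\|W\|_{H^N}\le C(M,T_0)\ep$. For small $\ep$, the solution therefore exists and obeys these bounds on all of $[0,T_0]$.

Choose $t_1\le T_0$ with $\|\nab u(t_1)\|_E^2\le K/T_0$. Since $\frac12+\eta<\delta$, interpolation makes $\|u(t_1)\|_{H^N\cap\dot H^{-1/2-\eta}}$ as small as we wish when $T_0$ is large. Moreover,
\[\|e^{it|D|}P_\la\|_{L^p\to L^p}\les\br{\la t},\qquad\|P_\la F[u]\|_{L^p}\les\la\|u\|_{H^N}\|W\|_{H^N}.\]
So \eqref{prof} gives $\|P_\la U(t_1)\|_{L^p}\le C(M,T_0)\br\la^2\ep$. Choosing first $T_0$ and then $\ep$, we obtain \eqref{small} at time $t_1$, and Step 1 applies.
\end{proof}

\section{Estimates for free waves}\label{s4}

In this section $Y=e^{it|D|}y$ and $Z=e^{it|D|}z$. We have the plane wave decomposition
\begin{equation}\label{pw}
Y(t,x)=\int_{\Ss^1}\mathcal Ry(t+x\cdot\om,\om)\,d\om,\qquad\mathcal Ry(r,\om)=\frac1{4\pi^2}\int_0^\infty e^{ir\rho}\hat y(\rho\om)\rho\,d\rho,
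\end{equation}
with $\|\mathcal Ry\|_{L^2(\R\times\Ss^1)}\approx\|y\|_{\dot H^{1/2}}$.

Fix a radial function $\kk\approx\br x^{-4}$ on $\R^2$ whose Fourier transform is supported in the unit ball, and let $\kk_\theta=\theta^2\kk(\theta\cdot)$. On functions of $x\cdot\om$, convolution with $\kk_\theta$ acts as a one dimensional convolution with a kernel $k_\theta(r)\approx\theta\br{\theta r}^{-3}$.

\subsection{Linear estimates}

\begin{lemma}\label{lem-lin}
We have
\begin{equation}\label{str}
\|Z_\la\|_{L^4L^\infty}\les\la^{3/4}\|z\|_{L^2},\qquad\|(\kk_\theta*|Z_\la|^2)^{1/2}\|_{L^4L^\infty}\les\theta^{1/2}\la^{1/4}\|z\|_{L^2}.
\end{equation}
For $b\in L^2(\R\times\Ss^1)$ and $\bar b=(k_\theta*_r|b|^2)^{1/2}$, we have
\begin{equation}\label{max}
\Big\|\int\bar b(t+x\cdot\om,\om)\,d\om\Big\|_{L^4L^\infty}\les\theta^{1/4}\|b\|_{L^2}.
\end{equation}
For any function $V$ on $I_T\times\R^2$, we have
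\begin{equation}\label{le}
\int_{I_T}\!\int|V||Z|^2\,dx\,dt\les T^{1/2}\big(\|V\|_{L^2_{x_1}L^\infty_{t,x_2}}+\|V\|_{L^2_{x_2}L^\infty_{t,x_1}}\big)\|z\|_{L^2}^2.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{str} we follow \cite{KlT}. Localize $Z_\la$ smoothly to a frequency square $\square$ of side $\theta\ll\la$. By van der Corput's lemma in the angular direction, the kernel of the localized propagator is $O(\theta^2\br{\theta^2t/\la}^{-1/2})$. The $TT^*$ argument and the Hardy-Littlewood-Sobolev inequality give
\[\|Z_\square\|_{L^4L^\infty}\les\theta^{1/2}\la^{1/4}\|z_\square\|_{L^2}.\]
Taking $\theta\approx\la$ proves the first bound, and also the second when $\theta\gtrsim\la$. For $\theta\ll\la$, the support of $\hat\kk$ gives $\kk_\theta*|Z_\la|^2\les\sum_\square\|Z_\square\|_{L^\infty}^2$, and we sum.

In \eqref{max} we may rescale to $\theta=1$. Then $\bar b\les1_{[-1,1]}*\bar b$. The $TT^*$ kernel of the resulting linear operator is bounded by
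\[|\{\om:|t-t'+(x-x')\cdot\om|\le2\}|\les\br{t-t'}^{-1/2},\]
and we conclude as before.

For \eqref{le} we may assume that $\hat z$ is supported where $\xi_1\ge|\xi|/2$. Changing variables from $\xi_1$ to $|\xi|$ gives $\|Z\|_{L^\infty_{x_1}L^2_{t,x_2}}\les\|z\|_{L^2}$. Also $\|Z\|_{L^2(I_T\times\R^2)}\les T^{1/2}\|z\|_{L^2}$. Now apply H\"older's inequality.
\end{proof}

\subsection{Bilinear estimates}
Set
\[\BB_T(Y,Z)=\||D|^{-1}Q(Y,Z)\|_{L^2(I_T\times\R^2)},\qquad\nn=\lmin^{4/3}\br{\lmax}.\]
In every estimate for $\BB_T$, either argument may be replaced by its complex conjugate. The symbol of $P_\la$ may also be multiplied by a fixed power of $|\xi|/\la$.

\begin{lemma}\label{lem-bil}
(i) We have $\BB_T(Y_{\la_1},Z_{\la_2})\les\nn\log(2T)\|y\|_{L^2}\|z\|_{L^2}$.

(ii) Let $T\ge2$ and $y=\int e^{-it'|D|}d\mathsf F(t')$, where $\mathsf F$ is a measure on $[0,T/2]\times\R^2$ of total variation at most $R_2$. Suppose that $\|P_\La y_{\la_1}\|_{L^2}\le|\La|^{1/2}R_1$ for every arc $\La$; this always holds with $R_1=C\la_1R_2$. Then
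\[\BB_T(Y_{\la_1},Z_{\la_2})\les\nn\,T^{-1/6}R_1^{2/3}R_2^{1/3}\|z\|_{L^2}.\]

(iii) For every arc $\La$,
\[\BB_T(Y,P_\La Z_\la)\les|\La|^{1/2}T^{1/3}\la^{5/6}\|\nab y\|_{L^2}\|z\|_{L^2}.\]
\end{lemma}

\begin{proof}
\emph{Step 1. We prove that}
\begin{equation}\label{dy}
\mu^{-1}\|P_\mu Q(Y_{\la_1},Z_{\la_2})\|_{L^2_{t,x}}\les\lmin^{3/2}\sup_{|\La|=\min(1,\mu/\la_1)}\|P_\La y_{\la_1}\|_{L^2}\|z\|_{L^2}.
\end{equation}
We use the Cauchy-Schwarz method of \cite{KM,FK}. The space-time Fourier transform of $Q$ at $(\tau,\xi)$ is an integral in $\xi'$ over the conic $|\xi'|\pm|\xi-\xi'|=\tau$. Its symbol satisfies $|\xi'\times\xi|\les\mu\lmin$. The gradient of the phase has length at least $|\xi'\times\xi|/(|\xi'||\xi-\xi'|)$. The conic is convex, so it has length $O(\ell)$ in a square of side $\ell$. If $\xi'$ is confined to such a square, Cauchy-Schwarz bounds the norm of $P_\mu Q$ by
\[(\mu\lmin\la_1\la_2\ell)^{1/2}\|y_{\la_1}\|_{L^2}\|z\|_{L^2}.\]
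If $\mu\approx\lmax$, we take $\ell\approx\lmin$ and obtain \eqref{dy}.

Otherwise $\mu\ll\la_1\approx\la_2$. We split both factors into squares of side $\mu$ and sum by Cauchy-Schwarz. This gives \eqref{dy} with $\|y_{\la_1}\|_{L^2}$ in place of the supremum. We improve it separately for the two signs.

For the sign $+$, the gradient of the phase has size $1$, and the same argument gains a factor $(\mu/\la_1)^{1/2}$. This suffices, because $O(\la_1/\mu)$ arcs cover $\Ss^1$.

For the sign $-$, let $\vartheta\in[0,\pi]$ be the angle between $\xi$ and $\xi'$. On the conic,
\[\tau/|\xi|=\cos\vartheta+O(\mu\la_1^{-1}\sin^2\vartheta).\]
Since $|\cos\vartheta-\cos\vartheta'|\gtrsim(\sin\vartheta+\sin\vartheta')|\vartheta-\vartheta'|$, the point $(\tau,\xi)$ determines $\vartheta$ up to $O(\mu/\la_1)$. Thus the contributions of the arcs $\La$ of length $\mu/\la_1$ are almost orthogonal. Each $P_\La y$ interacts with only $O(1)$ sectors of $z$. This proves \eqref{dy}.

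\emph{Step 2. Proof of (i).} Apply \eqref{dy} to the $O(\log 2T)$ values $\mu\gtrsim\lmax/T$. For smaller $\mu$ we have $\la_1\approx\la_2$. We write $Q(Y,Z)=\nab\times(Y\nab Z)$ and use Bernstein's inequality. These values of $\mu$ contribute $\sum\mu\la_1T^{1/2}\les\la_1^2\les\nn$.

\emph{Step 3. Proof of (ii).} The energy identity with a weight depending on $t+x\cdot\om$, or on $t-|x|$, gives for $w\ge0$
\begin{equation}\label{flux}
\iint_{t>0} w(t+x\cdot\om)|\om\times\nab Z|^2+w(t-|x|)\Big|\frac x{|x|}\times\nab Z\Big|^2dx\,dt\les\|w\|_{L^1}\|\nab z\|_{L^2}^2.
\end{equation}
The kernel $E_\la$ of $e^{it|D|}P_\la$ is radial, and stationary phase gives
\[|\nab E_\la|\les\la^3\br{\la t}^{-1/2}\br{\la(t-|x|)}^{-1}.\]
The wave $Y_{\la_1}$ is a superposition of translates of $E_{\la_1}$, all emitted before time $T/2$. So \eqref{flux} yields
\[\|Q(Y_{\la_1},Z_{\la_2})\|_{L^2(I_T\times\R^2)}\les\la_1^2\la_2T^{-1/2}R_2\|z\|_{L^2}.\]
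Together with \eqref{dy}, this bounds $\BB_T/\|z\|_{L^2}$ by
\[\sum_\mu\min\big(\lmin^{3/2}(\mu/\la_1)^{1/2}R_1,\ \mu^{-1}\la_1^2\la_2T^{-1/2}R_2\big)\les\lmin(\la_1\la_2)^{1/3}T^{-1/6}R_1^{2/3}R_2^{1/3}.\]

\emph{Step 4. Proof of (iii).} Normalize $\|\nab y\|_{L^2}=\|z\|_{L^2}=1$, and let $Z'=P_\La Z_\la$. Insert \eqref{pw} for $Z'$, apply Cauchy-Schwarz in $\om\in\La$, and use \eqref{flux} for $Y$. This gives
\[\|Q(Y,Z')\|_{L^2_{t,x}}\les|\La|^{1/2}\la^{3/2}.\]
On the other hand, a square of side $\mu$ meets the Fourier support of $Z'$ in a set of area $O(\mu\la|\La|)$. Splitting into such squares, we get $\|P_\mu(Z'\nab Y)\|_{L^2_x}\les(\mu\la|\La|)^{1/2}$. Hence
\[\BB_T(Y,Z')\les|\La|^{1/2}\sum_\mu\min\big((\mu\la T)^{1/2},\mu^{-1}\la^{3/2}\big)\les|\La|^{1/2}T^{1/3}\la^{5/6}.\qedhere\]
\end{proof}

\section{Decay estimates}\label{s5}

In this section we improve \eqref{H2} and \eqref{H3}, and prepare the bounds used in the energy estimates. Norms in time are taken over $I_T$ whenever $T$ appears on the right side.

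\begin{proposition}\label{prop-dec}
Under the hypotheses of Proposition \ref{prop},
\begin{gather}
\|\uf\|_{L^2L^2}\les\ep_0T^{-2\si},\qquad\|S\|_{L^1([0,T_*];\dot H^{-1/2-\eta}\cap H^{n+2})}\les\ep_1^2,\label{D1}\\
T^{2.8\si}\|f_T\|_{U^2L^2}+T^{\si/3}\|f_T\|_{U^2H^m}\les\ep_1^2,\label{D2}\\
\|F[u]\|_{L^{4/3}([0,T_*];H^{m-2})}\les\ep_1^2,\qquad\int_0^{T_*}\br t^\kappa\|\nab u\|_{H^{N-1}}^2dt\les\ep_0^{1/N}\ep_1^{2-1/N}.\label{D3}
\end{gather}
\end{proposition}

\subsection{Consequences of the bootstrap hypotheses}
Summing \eqref{H2} and using \eqref{str}, we have on $[0,T_*]$
\begin{equation}\label{fU}
\|f\|_{U^2H^m}+\|W\|_{L^4W^{m-1,\infty}}\les\ep_1.
\end{equation}
By \eqref{prof} and \eqref{H1}, $\|f\|_{U^2([0,2T];H^{N-1})}\les\ep_1T^{1+2\kappa}$. Since $4(1+2\kappa)/(N-1-m)\le\si$, interpolation with \eqref{fU} at each frequency gives
\begin{equation}\label{fU3}
\|f\|_{U^2([0,2T];H^{m+3})}\les\ep_1T^\si.
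\end{equation}

By \eqref{H3}, the slow part satisfies
\begin{equation}\label{us}
\|\nab^k\us(t)\|_{L^2}\les\ep_1T^{-1/4-\eta/2-k/2},\qquad 3T/4\le t\le2T,\quad0\le k\le N+1.
\end{equation}
So \eqref{H1} gives $\|\uf\|_{L^2H^{N+1}}\les\ep_1T^\kappa$. Interpolating with \eqref{H3},
\begin{equation}\label{uf}
\|\uf\|_{L^2H^3}\les\ep_1T^{-1.9\si},\qquad\|\uf\|_{L^2H^{m+3}}\les\ep_1T^{-\si/2}.
\end{equation}
Adding the slow part, we get
\begin{equation}\label{ufull}
\|u\|_{L^2W^{1,4}}+\|\nab u\|_{L^2L^2}\les\ep_1T^{-1.9\si},\qquad\|u\|_{L^2L^\infty}+\|\nab u\|_{L^2H^m}\les\ep_1T^{-\si/2}.
\end{equation}

We can already estimate $f_T^{\rm s}$. On $I_T$, $|\pa^\beta\us|$ is dominated by the convolution of $|\pa^\beta\us(3T/4)|$ with a fixed Gaussian of width $T^{1/2}$. By \eqref{us}, its norms on the right side of \eqref{le} are $O(\ep_1T^{-1/2-\eta/2})$. For $I\subset I_T$ and $k\le m$, duality and \eqref{le} then give
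\[\Big\|\int_Ie^{-it|D|}F[\us]\,dt\Big\|_{H^k}^2\les\ep_1T^{-\eta/2}\sum_{|\beta|,|\gamma|\le k+1}\int_I\!\int|\pa^\beta\us||\pa^\gamma W|^2\,dx\,dt.\]
For $I=I_T$, the last sum is $O(\ep_1T^{-\eta/2}\|f\|^2_{U^2H^{k+1}})$ by \eqref{le} and transference. Both $f^{\rm s}_T$ and $f^{\rm f}_T$ have Lipschitz constant $O(\ep_1^2T^{2\kappa})$ in $H^m$. So Lemma \ref{lem-U2} and \eqref{fU3} yield
\begin{equation}\label{fs}
\|f_T^{\rm s}\|_{L^\infty L^2}\les\ep_1^2T^{-\eta/2},\qquad\|f_T^{\rm s}\|_{U^2H^m}\les\ep_1^2T^{\si-\eta/2}\log(2T).
\end{equation}

\subsection{Decay of the null form}

\begin{lemma}\label{lem-null}
For every free wave $Z=e^{it|D|}z$,
\begin{equation}\label{N1}
\BB_T(U_{\la_1},Z_{\la_2})\les\ep_1T^{-\si}\nn\br{\la_1}^{-10}\|z\|_{L^2}.
\end{equation}
Moreover,
\begin{equation}\label{N2}
\|J\|_{L^2H^2}\les\ep_1^2T^{-2\si},\qquad\|J\|_{L^2H^{m-2}}\les\ep_1^2\log(2T).
\end{equation}
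\end{lemma}

\begin{proof}
Recall that $J=\nab^\perp\Delta^{-1}Q(\operatorname{Re}U,|D|^{-1}\operatorname{Im}U)$, and note that $\la_2^{-1}\nn\le\lmin^{1/3}\br{\lmax}$. The second bound in \eqref{N2} follows from Lemma \ref{lem-bil}(i), \eqref{fU} and transference. So do the other bounds when $T\les1$.

For large $T$, write $U=U'+U''$ on $I_T$, where
\[U'=e^{it|D|}\sum_{T'>T^{3/8}}f_{T'}.\]
By \eqref{H2}, the profile of $U'_\la$ has $U^2L^2$ norm
\begin{equation}\label{Up}
\les\ep_1\min(T^{-1.05\si},\br\la^{-m})\le\ep_1T^{-1.03\si}\br\la^{-10}.
\end{equation}
The remainder $U''$ is a free wave on $I_T$. We claim that for $\|z\|_{L^2}=1$,
\begin{equation}\label{Upp}
\BB_T(U''_{\la_1},Z_{\la_2})\les\ep_1T^{-\eta/24}\nn\br{\la_1}^3.
\end{equation}
There are three kinds of terms in $U''$.

\emph{Case i). The initial data.} Lemma \ref{lem-bil}(i) is an estimate for $y\in L^2$. Lemma \ref{lem-bil}(ii) is an estimate for $y\in L^1$, with a gain of $T^{-1/6}$. By the Riesz-Thorin theorem and \eqref{small}, the contribution of $U(0)$ is
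\[\les\ep_0\nn\br{\la_1}^3T^{-(2/p-1)/6}\log(2T)\le\ep_0\nn\br{\la_1}^3T^{-\eta/3}\log(2T).\]

\emph{Case ii). The terms $f_{T'}^{\rm f}$ with $T'\le T^{3/8}$.} By \eqref{H3} and \eqref{law},
\[\|P_\la F[\uf]\|_{L^1(I_{T'}\times\R^2)}\les\ep_1^2\la T'^{1/2}.\]
By duality, \eqref{dual}, Lemma \ref{lem-bil}(iii) and transference,
\[\|P_\La P_\la f^{\rm f}_{T'}(2T')\|_{L^2}\les\ep_1^2\br\la^2|\La|^{1/2}T'^{1/3}.\]
Lemma \ref{lem-bil}(ii) bounds the contribution by $\ep_1^2\nn\br{\la_1}^2T^{-1/6}T'^{7/18}$. The sum over $T'\le T^{3/8}$ gains $T^{-1/48}\le T^{-\eta/24}$.

\emph{Case iii). The terms $f^{\rm s}_{T'}$ with $T'\le T^{3/8}$.} If $T'\le T^{1/7}$, use Lemma \ref{lem-bil}(ii) with $R_2\les\ep_1^2\la_1T'$. These terms gain $T^{-1/42}$ in total. If $T'>T^{1/7}$, use Lemma \ref{lem-bil}(i) and \eqref{fs}. These terms gain $T^{-\eta/14}\log(2T)$.

This proves \eqref{Upp}. Its left side is also $O(\ep_1\nn\log(2T)\br{\la_1}^{-m})$, by Lemma \ref{lem-bil}(i). The geometric mean with weights $0.98$ and $0.02$ gives
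\[\BB_T(U''_{\la_1},Z_{\la_2})\les\ep_1T^{-2\si}\nn\br{\la_1}^{-10}.\]
Combining this with \eqref{Up} and Lemma \ref{lem-bil}(i), we get \eqref{N1}. Splitting both arguments and using transference, we also get
\[\BB_T(U_{\la_1},U_{\la_2})\les\ep_1^2T^{-2\si}\nn\br{\la_1}^{-10}\br{\la_2}^{-10}.\]
This sums to the first bound in \eqref{N2}.
\end{proof}

\subsection{Proof of Proposition \ref{prop-dec}}

\begin{proof}[Proof of the estimate \eqref{D1}]
By \eqref{ufull} and \eqref{N2},
\begin{equation}\label{Ssrc}
\|u\otimes v\|_{L^1H^1}+\|J_l\nab u_l\|_{L^1(L^1\cap L^2)}\les\ep_1^2T^{-3\si},\qquad\|S\|_{L^1H^{n+2}}\les\ep_1^2T^{-\si/3}.
\end{equation}
Since $u\cdot\nab v=\dv(u\otimes v)$, summing over $T$ gives the bound for $S$.

For $T=1$ the bound for $\uf$ follows from \eqref{law}. For $T\ge2$,
\[\uf=\mathcal TJ+\int_{T/2}^te^{(t-t')\Delta}S\,dt'.\]
In $\mathcal TJ$, the times $t'\ge T/2$ contribute $O(\ep_1^2T^{-2\si})$ by \eqref{N2}. For earlier times, $\|\Delta e^{(t-t')\Delta}\|_{L^2\to L^2}\les T^{-1}$. They contribute
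\[T^{-1/2}\sum_{T'\le T}\ep_1^2T'^{1/2-2\si}\les\ep_1^2T^{-2\si}.\]
For the integral of $S$ we use \eqref{Ssrc} together with
\[\|\nab e^{t\Delta}y\|_{L^2L^2}\les\|y\|_{L^2},\qquad\|e^{t\Delta}y\|_{L^2([0,2T];L^2)}\les\log^{1/2}(2T)\|y\|_{L^1\cap L^2}.\]
Since $\ep_1^2\le\ep_0$, \eqref{D1} follows.
\end{proof}

\begin{proof}[Proof of the estimate \eqref{D2}]
By \eqref{fs} it remains to treat $f_T^{\rm f}$. Let $I\subset I_T$. Pair $F[\uf]$ with a free wave $Z$ over $I\times\R^2$, and decompose $U$ and $Z$ dyadically. By \eqref{dual}, the term with frequencies $\la_1,\la_2$ is bounded by
\[(1+\la_2/\la_1)\|\tilde Pu^{\rm f}\|_{L^2(I;L^2)}\,\BB_T(U_{\la_1},Z_{\la_2}).\]
Here $\tilde P$ localizes to frequency $\approx\la_2$ if $\la_2\gg\br{\la_1}$, and is the identity otherwise. Note that $(1+\la_2/\la_1)\nn\les\lmin^{1/3}\la_2\br{\lmax}$. Summing with \eqref{N1}, and with Lemma \ref{lem-bil}(i), we obtain respectively
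\begin{align*}
\Big\|\int_Ie^{-it|D|}F[\uf]\,dt\Big\|_{L^2}&\les\ep_1T^{-\si}\|\uf\|_{L^2(I;H^3)},\\
\Big\|\int_Ie^{-it|D|}F[\uf]\,dt\Big\|_{H^m}&\les\ep_1\log(2T)\big(T^\si\|\uf\|_{L^2(I;L^2)}+\|\uf\|_{L^2(I;H^{m+3})}\big).
\end{align*}
The second line also uses \eqref{fU} and \eqref{fU3}. Now Lemma \ref{lem-U2}, \eqref{H3} and \eqref{uf} give
\[\|f_T^{\rm f}\|_{U^2L^2}\les\ep_1^2T^{-2.9\si}\log(2T),\qquad\|f^{\rm f}_T\|_{U^2H^m}\les\ep_1^2T^{-\si/2}\log^2(2T).\qedhere\]
\end{proof}

\begin{proof}[Proof of the estimate \eqref{D3}]
By \eqref{fU}, \eqref{us} and \eqref{uf},
\[\|F[u]\|_{L^{4/3}H^{m-2}}\les\|\uf\|_{L^2H^{m-1}}\|W\|_{L^4W^{m-1,\infty}}+\|\us\|_{L^{4/3}W^{m-1,\infty}}\|W\|_{L^\infty H^{m-1}}\les\ep_1^2T^{-\si/2}.\]
Next, \eqref{law} and \eqref{ufull} give $\|\nab u\|_{L^2L^2}^2\les\ep_0\ep_1T^{-1.9\si}$. Interpolating with \eqref{H1},
\[\|\nab u\|_{L^2H^{N-1}}^2\les\ep_0^{1/N}\ep_1^{2-1/N}T^{2\kappa-1.9\si/N}.\]
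Since $3\kappa<1.9\si/N$, both bounds in \eqref{D3} follow by summing over $T$.
\end{proof}

\section{Energy estimates}\label{s6}

In this section we construct the ghost weight and the energy correction, and prove the top order estimate.

\begin{proposition}\label{prop-en}
Under the hypotheses of Proposition \ref{prop}, for every $t_0\le T_*$,
\[\|(u,W)(t_0)\|_{H^N}^2+\|\nab u\|_{L^2([0,t_0];H^N)}^2\les\ep_0^{1/N}\ep_1^{2-1/N}\br{t_0}^{C\ep_1}.\]
\end{proposition}

We fix $t_0$, work on $[0,t_0]$, and put $L=2^{10}\br{t_0}$.

\subsection{The good unknowns}
For $|\al|\le N$ and $\om\in\Ss^1$, let
\[X_\al=\pa^\al W,\qquad G^\om_\al=\nab\pa^\al\phi-\om\,\pa^\al\dot\phi,\qquad X=(X_\al)_\al,\qquad G^\om=(G^\om_\al)_\al.\]
We say that $\pa^\gamma\phi$ has order $|\gamma|$ and that $\pa^\gamma\dot\phi$ has order $|\gamma|+1$. Let $\mathcal S$ be the set of these functions of order at most $N$. Differentiating \eqref{sys} gives
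\[D_tX_\al=(\Delta\pa^\al\phi,\nab\pa^\al\dot\phi)+\FF_\al.\]
Each component of $\FF_\al$ is a linear combination of terms
\begin{equation}\label{comm}
\pa^\beta u\cdot\nab\psi,\qquad\psi\in\mathcal S,\quad|\beta|\ge1,\quad|\beta|+\operatorname{ord}\psi=|\al|+1.
\end{equation}
For a scalar weight $w$, define
\[\LL_{\al\al'}w=\pa_tw\,X_\al\cdot X_{\al'}-\nab w\cdot(\pa^\al\dot\phi\,\nab\pa^{\al'}\phi+\pa^{\al'}\dot\phi\,\nab\pa^\al\phi).\]
Integration by parts gives
\begin{equation}\label{id}
\frac d{dt}\int wX_\al\cdot X_{\al'}=\int\LL_{\al\al'}w+(u\cdot\nab w)X_\al\cdot X_{\al'}+w(X_\al\cdot\FF_{\al'}+\FF_\al\cdot X_{\al'}).
\end{equation}
If $w=\Phi(t,r_1,r_2)$ with $r_i=t+x\cdot\om_i$, then
\begin{equation}\label{LPhi}
\LL_{\al\al'}w=\pa_t\Phi\,X_\al\cdot X_{\al'}+\sum_{i=1,2}\pa_{r_i}\Phi\;G^{\om_i}_\al\cdot G^{\om_i}_{\al'}.
\end{equation}
The same formula holds for space-time translates of $w$.

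\begin{lemma}\label{lem-alg}
Let $\psi\in\mathcal S$, let $X^*$ be a component of $X$, and write $G^i=G^{\om_i}$.

(i) $\om\times\nab\psi$ is a linear form in $G^\om$, with bounded coefficients depending only on $\om$.

(ii) $|\om_1-\om_2||X|\les|G^1|+|G^2|$.

(iii) There is a bounded symmetric matrix $\mathsf M=\mathsf M(\om_1,\om_2)$ such that
\[(\om_1\times\om_2)\,X^*\,(\om_2\times\nab\psi)=\sum\mathsf M_{\al\al'}G^2_\al\cdot G^2_{\al'}+O(|G^1||G^2|).\]
\end{lemma}

\begin{proof}
Part (i) follows from the identities
\[\om\times\nab\pa^\gamma\phi=\om\times G^\om_\gamma,\qquad\om\times\nab\pa^\gamma\dot\phi=(G^\om_{\gamma+e_1})_2-(G^\om_{\gamma+e_2})_1.\]
Write $\om_1-\om_2=\vartheta e$ with $\vartheta\ge0$ and $|e|=1$. Then
\[G^2_\al-G^1_\al=\vartheta\,\pa^\al\dot\phi\,e,\qquad X_\al=\pa^\al\dot\phi\,(1,\om_1)+O(|G^1|).\]
This gives (ii). With $z_\al=e\cdot G^2_\al=O(|G^2|)$, it also gives
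\[\vartheta X_\al=z_\al(1,\om_1)+O(|G^1|),\qquad G^2_\al=z_\al e+O(\min(|G^1|,|G^2|)).\]
Since $|\om_1\times\om_2|\le\vartheta$, part (i) shows that the left side of (iii) is a bounded quadratic form in $(z_\al)$ plus $O(|G^1||G^2|)$. Finally, $z_\al z_{\al'}=G^2_\al\cdot G^2_{\al'}+O(|G^1||G^2|)$.
\end{proof}

\subsection{Plane waves and the ghost weight}
Let $g(t,r,\om)=\operatorname{Re}\mathcal Rf(t)$ and $g_\la=\operatorname{Re}\mathcal Rf_\la(t)$. From now on, a function of $(t,r,\om)$ is regarded as a function of $(t,x,\om)$ by setting $r=t+x\cdot\om$. By \eqref{pw},
\[W=\int(1,\om)\,g\,d\om.\]

\emph{1. A majorant.} For each $(r,\om)$ define a seminorm $\mathfrak a[y]$ by
\[\mathfrak a[y]^2=\sum_\la\la^{-1}\br\la^{2m-4}\sum_{k\le N}\int e^{-|r-r'|}|\la^{-k}\pa_r^k\mathcal Ry_\la(r',\om)|^2dr'.\]
Then $\|\mathfrak a[y]\|_{L^2(\R\times\Ss^1)}\les\|y\|_{H^{m-2}}$ and $|\pa_r\mathfrak a[y]|\le\mathfrak a[y]$. Put $a=\mathfrak a[f(t)]$ and $\tilde a=\mathfrak a[\pa_tf(t)]$, so that $|\pa_ta|\le\tilde a$ at fixed $r$. Sobolev's inequality on unit intervals gives
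\begin{equation}\label{maj}
|\pa_r^kg_\la|\les\la^{k+1/2}\br\la^{-n-17}a,\qquad k<N.
\end{equation}
The same bound holds for $\pa_tg_\la$, with $\tilde a$ in place of $a$.

By \eqref{fU}, $f=\sum\mathsf c_if^i$, where $f^i=\sum_k1_{I^i_k}f^i_k$ are $U^2H^m$ atoms, $\mathsf c_i>0$ and $\sum\mathsf c_i\les\ep_1$. Define
\[h^i(\om)^2=1+\sum_k\|\mathfrak a[f^i_k](\cdot,\om)\|_{L^2_r}^2,\qquad h=\sum_i\mathsf c_ih^i,\qquad\rho=\frac1h\sum_i\frac{\mathsf c_i}{h^i}\mathfrak a[f^i(t)]^2,\]
and
\[\Xi(t,r,\om)=\int_{-\infty}^r\rho\,dr'+\frac1h\sum_i\frac{\mathsf c_i}{h^i}\sum_{k:\ I^i_k\text{ lies before }t}\|\mathfrak a[f^i_k](\cdot,\om)\|_{L^2_r}^2.\]
For $t<0$ set $\rho=\Xi=0$. The triangle and Cauchy-Schwarz inequalities give
\begin{equation}\label{hrho}
\|h\|_{L^2(\Ss^1)}\les\ep_1,\qquad a^2\le h^2\rho,\qquad0\le\Xi\le1,\qquad\pa_r\Xi=\rho.
\end{equation}
Moreover, $\Xi$ is nondecreasing in $t$ at fixed $r$.

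\emph{2. Decomposition of the velocity.} For $j=(\la_1,\la_2,\theta)$ with $\theta\le1$, put $\mu=8\theta\lmax$ and
\[u_j=\nab^\perp\Psi_j,\qquad\Psi_j=\mathcal T\Delta^{-1}P_\mu Q(\dot\phi_{\la_1},\phi_{\la_2}).\]
Then $\mathcal TJ=\sum u_j$. Let $\uw$ be the sum over $\theta\ge1/L$, and let $\ur=u-\uw$. We claim that
\begin{equation}\label{ur}
\|\ur\|_{L^{4/3}W^{n,\infty}}+\|\nab\ur\|_{L^1W^{n-1,\infty}}\les\ep_1.
\end{equation}
Indeed, if $\theta<1/L$, then $u_j$ vanishes unless $\la_1\approx\la_2$. In that case Bernstein's inequality gives $\|\pa^\beta u_j\|_{L^\infty}\les\ep_1^2\mu^{2+|\beta|}\br{\la_1}^{-2m}$, which sums to $O(\ep_1^2L^{-2})$. The other terms in \eqref{urep} are superpositions of heat flows. For them we use \eqref{D1} and
\[\|\nab^ke^{t\Delta}y\|_{L^\infty}\les\br t^{-3/4-\eta/2-k/2}\|y\|_{\dot H^{-1/2-\eta}\cap H^{n+2}},\qquad k\le n.\]

From now on $\theta\ge1/L$. Let
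\[\ww_\la=\la^{1/4}\br\la^{-n-10},\qquad\ww_j=\ww_{\la_1}\ww_{\la_2}\br{\lmax}^{n+2},\]
so that $\sum_{\la_1,\la_2}\ww_j\les1$. Put
\[b_1=\la_1^{-1}\pa_rg_{\la_1}(t,r_1,\om_1),\qquad b_2=g_{\la_2}(t,r_2,\om_2).\]
Write $a_i,\tilde a_i,\rho_i$ for the values at $(t,r_i,\om_i)$. By \eqref{maj},
\begin{equation}\label{bi}
|b_i|+|\pa_rb_i|\les\ww_{\la_i}a_i,\qquad|\pa_tb_i|\les\ww_{\la_i}\tilde a_i.
\end{equation}
We have $Q(\dot\phi_{\la_1},\phi_{\la_2})=\la_1\iint(\om_1\times\om_2)b_1b_2\,d\om_1d\om_2$. The spatial frequencies of $b_1b_2$ have size at least $\lmax|\om_1\times\om_2|/2$. So $P_\mu$ annihilates the integrand outside
\[\Sigma_\theta=\{(\om_1,\om_2):|\om_1\times\om_2|\le32\theta\}.\]
Thus, for $1\le|\beta|\le n+1$,
\begin{equation}\label{Psi}
\pa^\beta\Psi_j=\mathsf K*\iint_{\Sigma_\theta}(\om_1\times\om_2)b_1b_2\,d\om_1d\om_2.
\end{equation}
Here $\mathsf K$ is the kernel of $\la_1\pa^\beta\mathcal T\Delta^{-1}P_\mu$, and the convolution is in space and time, over time lags in $[0,t]$.

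The total variation of $\mathsf K$ is $O(\la_1\mu^{|\beta|-2})=O(\theta^{-1}\br{\lmax}^n)$. Also, $\mathsf K$ is unchanged by a smooth cutoff to frequencies $\les\theta\br{\lmax}$, and the kernel of that cutoff is $O(\br{\lmax}^2\kk_\theta)$. So there is a probability measure $\nu_j$ on $[0,\infty)\times\R^2$ such that, for all these $\beta$,
\begin{equation}\label{K}
\ww_{\la_1}\ww_{\la_2}|\mathsf K|\les\theta^{-1}\ww_j\,\nu_j*\kk_\theta.
\end{equation}

\emph{3. The weight.} We add one more index $j$, with $\theta=1$, $\ww_j=1$, $u_j=0$ and $\nu_j$ the Dirac mass at the origin. Define
\[h_\theta(\om)=\theta^{-1}h(\om)\int_{|\om\times\om'|\le32\theta}h(\om')\,d\om',\qquad\varrho_j=\nu_j*\kk_\theta*(h_\theta\rho),\qquad\varrho=\sum_j\ww_j\varrho_j.\]
The ghost weight is $e^{-A}$, and the ghost energy density is $\Theta$, where
\[A=\ep_1^{-1}\sum_j\ww_j\int\nu_j*\kk_\theta*(h_\theta\Xi)\,d\om,\qquad\Theta_j=\int\varrho_j|G^\om|^2d\om,\qquad\Theta=\sum_j\ww_j\Theta_j.\]

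\begin{lemma}\label{lem-A}
We have $0\le A\les\ep_1\log L$ and
\begin{equation}\label{dA}
\pa_tA\ge\ep_1^{-1}\int\varrho\,d\om,\qquad\nab A=\ep_1^{-1}\int\om\varrho\,d\om,\qquad\|\nab A\|_{L^\infty L^\infty\cap L^4L^\infty}\les\ep_1.
\end{equation}
The first inequality is understood in the sense of measures.
\end{lemma}

\begin{proof}
We have $\|h_\theta\|_{L^1}\les\ep_1^2$, and there are $O(\log L)$ values of $\theta$. This bounds $A$. The relations for $\pa_tA$ and $\nab A$ follow from \eqref{hrho} and the monotonicity of $\Xi$. Since $k_\theta*\rho\les\theta$, we have $\int\varrho_j\,d\om\les\theta\ep_1^2$, which gives the uniform bound on $\nab A$.

For the $L^4$ bound, note that $h_\theta\les\ep_1\theta^{-1/2}h$ and $k_\theta*\mathfrak a[f^i(t)]^2\les\theta(h^i)^2$. Hence
\[h_\theta\,k_\theta*\rho\les\ep_1\sum_i\mathsf c_i\big(k_\theta*\mathfrak a[f^i(t)]^2\big)^{1/2}.\]
By \eqref{max} and transference, $\|\int\varrho_j\,d\om\|_{L^4L^\infty}\les\theta^{1/4}\ep_1^2$. This is summable against $\ww_j$.
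\end{proof}

The next lemma shows what the ghost energy controls.

\begin{lemma}\label{lem-Theta}
If $\psi,\psi'\in\mathcal S$ and $\operatorname{ord}\psi\le n+1$, then
\begin{equation}\label{Qgood}
|Q(\psi,\psi')|\les\Theta^{1/2}.
\end{equation}
There is a function $\mathcal N(t)$ with $\|\mathcal N\|_{L^4}^2\les\ep_1^2\log L$ such that
\begin{equation}\label{ugood}
|\pa^\beta\uw||X|\les\mathcal N\Theta^{1/2},\qquad0\le|\beta|\le n.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{maj}, $\nab\psi=\int\om\,O(a)\,d\om$. Lemma \ref{lem-alg}(i) and \eqref{hrho} then give
\[|Q(\psi,\psi')|\les\int a|G^\om|\,d\om\le\Big(\int h_1\rho|G^\om|^2d\om\Big)^{1/2}.\]
Since $|\pa_r\rho|\les\rho$, we have $\rho\les k_1*\rho$. So the additional index in $\Theta$ gives \eqref{Qgood}.

For \eqref{ugood}, fix $(t,x)$ and freeze $X$ and $G^\om$ at this point. Let $e\in\Ss^1$ minimize $|G^e|$. By Lemma \ref{lem-alg}(ii), $|e\times\om||X|\les|G^\om|$ for every $\om$.

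Partition $\Ss^1$ into arcs $\La$ of length between $\theta/2$ and $\theta$, and put $V_i^\La=\int_\La\om_ib_i\,d\om_i$. As in \eqref{Psi}, each component of $\pa^\beta u_j$ has the form
\[\mathsf K*\sum V_1^\La\times V_2^{\La'},\]
where each arc is paired with $O(1)$ others. We estimate
\[|V_1^\La\times V_2^{\La'}|\le|V_1^\La||e\times V_2^{\La'}|+|e\times V_1^\La||V_2^{\La'}|.\]
For the factors containing $e$, \eqref{bi} and \eqref{hrho} give
\[\sum_\La|e\times V_i^\La|^2|X|^2\les\ww_{\la_i}^2\sum_\La\int_\La h\,d\om\int_\La h\rho|G^\om|^2d\om\les\theta\ww_{\la_i}^2\int h_\theta\rho|G^\om|^2d\om.\]
For the other factors, \eqref{str}, the orthogonality of the $P_\La$, and transference give
\[\Big\|\kk_\theta*\sum_\La|V_i^\La|^2\Big\|_{L^2L^\infty}\les\theta\ww_{\la_i}^2\ep_1^2.\]
Now apply \eqref{K} and Cauchy-Schwarz. The powers of $\theta$ cancel, and we get
\[|\pa^\beta u_j||X|\les\ww_j\mathcal N_j(t)\Theta_j^{1/2},\qquad\|\mathcal N_j\|_{L^4}\les\ep_1.\]
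Sum in $j$ by Cauchy-Schwarz, with $\mathcal N^2=\sum_j\ww_j\mathcal N_j^2$.
\end{proof}

\subsection{The energy correction}
Split $\FF=\FF^{\rm w}+\FF^{\rm r}+\FF^{\rm h}$. Here $\FF^{\rm h}$ consists of the terms \eqref{comm} with $|\beta|>n$. The other two consist of the terms with $|\beta|\le n$, with $u$ replaced by $\uw$ and by $\ur$ respectively. The main term $X\cdot\FF^{\rm w}$ is removed as follows.

\begin{lemma}\label{lem-B}
There are a symmetric matrix $B=(B_{\al\al'}(t,x))$ and a function $\mathcal N'(t)$ such that
\[\|B\|_{L^\infty L^\infty}+\|B\|_{L^4W^{1,\infty}}+\|\mathcal N'\|_{L^1}\les\ep_1^2\]
and
\begin{equation}\label{NF}
\Big|\sum\LL_{\al\al'}B_{\al\al'}+2X\cdot\FF^{\rm w}\Big|\les\Theta+\mathcal N'|X|^2.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Construction.} It suffices to treat a term $X^*\,\pa^\beta u_j\cdot\nab\psi$ with $1\le|\beta|\le n$, and then to sum in $j$. Apply $\nab^\perp$ to \eqref{Psi}, using
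\[\nab^\perp(b_1b_2)=\om_1^\perp(\pa_rb_1)b_2+\om_2^\perp b_1\pa_rb_2.\]
The two terms are symmetric, and we consider the second. By Lemma \ref{lem-alg}(iii), its contribution is
\begin{equation}\label{term}
\iint_{\Sigma_\theta}\mathsf K*(b_1\pa_rb_2)\Big(\sum\mathsf M_{\al\al'}G^2_\al\cdot G^2_{\al'}+O(|G^1||G^2|)\Big)d\om_1d\om_2.
\end{equation}
Let $\hat a_i=a_i/h(\om_i)$, so that $\hat a_i^2\le\rho_i$. Define
\[\chi=\frac{\hat a_1^2}{\hat a_1^2+\hat a_2^2},\qquad\Phi=\chi b_1b_2,\qquad B^j=\iint_{\Sigma_\theta}\mathsf M\;\mathsf K*\Phi\,d\om_1d\om_2,\]
with $\Phi=0$ where $a_1a_2=0$. The matrix $B$ is the sum of the $B^j$, multiplied by the constants that make the leading terms in \eqref{NF} cancel.

\emph{Step 2. The flux terms.} Since $|\pa_ra|\le a$, we have $|\pa_{r_i}\chi|\les\chi(1-\chi)$. Also
\[\chi\hat a_1\hat a_2\le\hat a_1^2,\qquad(1-\chi)\hat a_1\hat a_2\le\hat a_2^2.\]
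Put $H=\ww_{\la_1}\ww_{\la_2}h(\om_1)h(\om_2)$. Then \eqref{bi} gives
\[|\pa_{r_1}\Phi|\les H\rho_1,\qquad|\pa_{r_2}\Phi-b_1\pa_rb_2|\les H\rho_2,\qquad|b_1\pa_rb_2|\les H(\rho_1\rho_2)^{1/2}.\]
Compare $\sum\LL_{\al\al'}B^j_{\al\al'}$ with \eqref{term}, using \eqref{LPhi}. Apart from the explicit time derivatives treated in Step 3, the difference is bounded by
\[\iint_{\Sigma_\theta}H\big(|G^1|^2\,|\mathsf K|*\rho_1+|G^2|^2\,|\mathsf K|*\rho_2\big)\,d\om_1d\om_2.\]
By \eqref{K} and the definition of $h_\theta$, this is $O(\ww_j\Theta_j)$.

\emph{Step 3. The size of $B$ and the time derivatives.} We have
\[|\Phi|+|\pa_{r_1}\Phi|+|\pa_{r_2}\Phi|\les\ww_{\la_1}\ww_{\la_2}a_1a_2,\qquad|\pa_t\Phi|\les\ww_{\la_1}\ww_{\la_2}(\tilde a_1a_2+a_1\tilde a_2).\]
Let $\bar a=(k_\theta*a^2)^{1/2}$. For any $b\ge0$ we have $(k_\theta*b^2)^{1/2}\les\theta^{1/2}\|b(\cdot,\om)\|_{L^2_r}$. Cauchy-Schwarz, first in the convolution and then in $\om_2$, gives
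\[\theta^{-1}\iint_{\Sigma_\theta}\kk_\theta*\big(a_1\,b(r_2,\om_2)\big)\,d\om_1d\om_2\les\|b\|_{L^2(\R\times\Ss^1)}\int\bar a\,d\om.\]
Moreover, $\int\bar a\,d\om$ is $O(\theta^{1/2}\ep_1)$ pointwise. By \eqref{max} and transference, it is $O(\theta^{1/4}\ep_1)$ in $L^4L^\infty$.

Taking $b=a$ and using \eqref{K}, we obtain
\[\|B^j\|_{L^\infty L^\infty}+\|B^j\|_{L^4W^{1,\infty}}\les\ww_j\theta^{1/4}\ep_1^2.\]
Taking $b=\tilde a$ and using \eqref{D3}, we see that the coefficient of $|X|^2$ produced by $\pa_t\Phi$ is $O(\ww_j\theta^{1/4}\ep_1^3)$ in $L^1L^\infty$.

Finally, the time derivative of the convolution has a boundary term at time lag $t$, namely $\mathsf K(t,\cdot)*_x\Phi|_{t=0}$. By \eqref{K} and the pointwise bound above, its contribution is $O(\ww_j\theta^{1/2}\ep_1^2)$ in $L^1L^\infty$. All these bounds are summable in $j$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-en}}
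Define the modified energies and the dissipations by
\begin{gather*}
\mathcal E_\phi=\int e^{-A}\sum(\delta_{\al\al'}+B_{\al\al'})X_\al\cdot X_{\al'},\qquad\mathcal E_u=\sum_{|\al|=N-1}\int e^{-A}|\pa^\al\zeta|^2,\\
\mathcal D_\phi=\int e^{-A}\Theta,\qquad\mathcal D_u=\sum_{1\le|\beta|\le N+1}\int e^{-A}|\pa^\beta u|^2.
\end{gather*}
Since $B$ is small, $\mathcal E_\phi\approx\int e^{-A}|X|^2$. Put
\[\mathcal M(t)=\|\nab A\|_{L^\infty}+\|B\|_{W^{1,\infty}}+\|W\|_{W^{n+1,\infty}}.\]
Then $\|\mathcal M\|_{L^4}\les\ep_1$, by \eqref{fU} and Lemmas \ref{lem-A} and \ref{lem-B}.

\medskip
\emph{Step 1. We prove that, for some $\mathcal V\ge0$ with $\|\mathcal V\|_{L^1}\les\ep_1\log L$,}
\begin{equation}\label{Ephi}
\frac d{dt}\mathcal E_\phi+\frac1{4\ep_1}\mathcal D_\phi\le C\ep_1^{1/2}\mathcal D_u+\mathcal V\mathcal E_\phi.
\end{equation}
Apply \eqref{id} with $w=e^{-A}(\delta_{\al\al'}+B_{\al\al'})$ and sum. There are four kinds of terms.

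\emph{Case i). The terms with $\LL A$.} The matrix $\delta+B$ is at least $1/2$. By \eqref{dA}, these terms contribute at most
\[-\ep_1^{-1}\iint e^{-A}\varrho\sum(\delta_{\al\al'}+B_{\al\al'})G^\om_\al\cdot G^\om_{\al'}\,d\om\,dx\le-\frac1{2\ep_1}\mathcal D_\phi.\]
The jumps of $A$ in time only decrease $\mathcal E_\phi$.

\emph{Case ii). The terms $\LL B+2X\cdot\FF^{\rm w}$.} By \eqref{NF}, they contribute $O(\mathcal D_\phi+\mathcal N'\mathcal E_\phi)$.

\emph{Case iii). The remaining terms without $\FF^{\rm h}$.} These are the transport terms, $X\cdot\FF^{\rm r}$, and $BX\cdot(\FF^{\rm w}+\FF^{\rm r})$. Without the factor $e^{-A}$, they are bounded pointwise by
\[\mathcal M\sum_{|\beta|\le n}|\pa^\beta\uw||X|^2+\big(\mathcal M\|\ur\|_{W^{n,\infty}}+\|\nab\ur\|_{W^{n-1,\infty}}\big)|X|^2.\]
By \eqref{ugood}, the first term is $O(\Theta+\mathcal M^2\mathcal N^2|X|^2)$, and $\|\mathcal M^2\mathcal N^2\|_{L^1}\les\ep_1^4\log L$. By \eqref{ur}, the coefficient in the second term is $O(\ep_1)$ in $L^1$.

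\emph{Case iv). The terms with $\FF^{\rm h}$.} Here $|\beta|>n$ in \eqref{comm}, so $\operatorname{ord}\psi\le n$ and $|\al|\ge n$. The terms containing $B$ are $O(\mathcal M^2\mathcal D_u^{1/2}\mathcal E_\phi^{1/2})$.

In the other terms, the component of $X_\al$ has the form $\pa_l\psi'$ with $\psi'\in\mathcal S$. Also $\pa^\beta u=\nab^\perp\Psi'$, where $\Psi'$ is, up to sign, a derivative of order $|\beta|-1\ge1$ of a component of $u$. Integration by parts gives
\[\int e^{-A}\pa_l\psi'\,Q(\Psi',\psi)=\int e^{-A}\Psi'\big[\pa_lQ(\psi,\psi')-Q(\pa_l\psi,\psi')-\pa_l\psi'\,Q(\psi,A)\big].\]
In the first term we integrate by parts once more. By \eqref{Qgood} and $|\nab A|\les1$, the result is
\[\les\mathcal D_u^{1/2}\big(\mathcal D_\phi^{1/2}+\mathcal M^2\mathcal E_\phi^{1/2}\big)\les\ep_1^{1/2}\mathcal D_u+\ep_1^{-1/2}(\mathcal D_\phi+\mathcal M^4\mathcal E_\phi).\]

For small $\ep_1$, Case i) absorbs all the multiples of $\mathcal D_\phi$. This proves \eqref{Ephi}.

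\medskip
\emph{Step 2. We prove that, for some $c>0$,}
\begin{equation}\label{Eu}
\frac d{dt}\mathcal E_u+c\mathcal D_u\les\mathcal D_\phi+\br t^\kappa\|\nab u\|_{H^{N-1}}^2.
\end{equation}
Apply $\pa^\al$ to \eqref{vort}, with $|\al|=N-1$, and multiply by $e^{-A}\pa^\al\zeta$. The term with $\pa_tA$ has a favorable sign. By \eqref{H1}, the transport and commutator terms are $O(\br t^\kappa\|\nab u\|_{H^{N-1}}^2)$. The viscous term gives the dissipation $\int e^{-A}|\nab\pa^\al\zeta|^2$. Its error term, which contains $\nab A$, is handled by Cauchy-Schwarz.

In the forcing term we move one derivative onto $e^{-A}\pa^\al\zeta$. What remains is a sum of terms $Q(\pa^{\gamma_1}\phi,\pa^{\gamma_2}\phi)$ with $|\gamma_1|+|\gamma_2|=N$. One of the two factors has order at most $n$, so each term is $O(\Theta^{1/2})$ by \eqref{Qgood}.

Finally, apply the identity $\|\nab V\|_{L^2}^2=\|\nab\times V\|_{L^2}^2+\|\dv V\|_{L^2}^2$ to $V=e^{-A/2}\pa^\beta u$ with $|\beta|=N$. It gives
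\[\mathcal D_u\les\int e^{-A}|\nab^N\zeta|^2+\|\nab u\|_{H^{N-1}}^2.\]
This proves \eqref{Eu}.

\medskip
\emph{Step 3. Conclusion.} Add \eqref{Ephi} and \eqref{Eu}. For small $\ep_1$, the dissipations on the right sides are absorbed. Gronwall's inequality and \eqref{D3} give
\[(\mathcal E_\phi+\mathcal E_u)(t_0)+\int_0^{t_0}\mathcal D_u\,dt\les L^{C\ep_1}\big(\ep_0^2+\ep_0^{1/N}\ep_1^{2-1/N}\big).\]
By Lemma \ref{lem-A}, $e^{-A}\ge L^{-C\ep_1}$. The $L^2$ norm of $u$ is controlled by \eqref{law}. The proposition follows. \qed

\section{Proof of Proposition \ref{prop}}\label{s7}

By Proposition \ref{prop-dec}, the left sides of \eqref{H2} and \eqref{H3} are at most $C(\ep_0+\ep_1^2)$. Take $\ep_0$ so small that the exponent $C\ep_1$ in Proposition \ref{prop-en} is less than $2\kappa$. Then the left side of \eqref{H1} is at most $C(\ep_0/\ep_1)^{1/(2N)}\ep_1$. Since $\ep_1=\ep_0^{2/3}$, all three quantities are at most $\ep_1/2$ when $\ep_0$ is sufficiently small. This proves Proposition \ref{prop}, and with it Theorem \ref{thm}. \qed

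\begin{thebibliography}{99}

\bibitem{A} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. 145 (2001), 597--618.

\bibitem{CW} Y. Cai and W. Wang, \emph{Global well-posedness for the three dimensional simplified inertial Ericksen-Leslie systems near equilibrium}, J. Funct. Anal. 279 (2020), 108521.

\bibitem{E} J. L. Ericksen, \emph{Conservation laws for liquid crystals}, Trans. Soc. Rheology 5 (1961), 23--34.

\bibitem{FK} D. Foschi and S. Klainerman, \emph{Bilinear space-time estimates for homogeneous wave equations}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000), 211--274.

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.

\bibitem{HJLZ1} J. Huang, N. Jiang, Y.-L. Luo and L. Zhao, \emph{Small data global regularity for the 3-D Ericksen-Leslie hyperbolic liquid crystal model without kinematic transport}, SIAM J. Math. Anal. 53 (2021), 530--573.

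\bibitem{HJLZ2} J. Huang, N. Jiang, Y.-L. Luo and L. Zhao, \emph{Small data global regularity for simplified 3-D Ericksen-Leslie's compressible hyperbolic liquid crystal model}, arXiv:1905.04884.

\bibitem{HJZ} J. Huang, N. Jiang and L. Zhao, \emph{Almost global well-posedness of Ericksen-Leslie's hyperbolic liquid crystal model for small data in two dimensions}, J. Funct. Anal. 288 (2025), 110858; arXiv:2301.06235.

\bibitem{JL} N. Jiang and Y.-L. Luo, \emph{On well-posedness of Ericksen-Leslie's hyperbolic incompressible liquid crystal model}, SIAM J. Math. Anal. 51 (2019), 403--434.

\bibitem{KM} S. Klainerman and M. Machedon, \emph{Space-time estimates for null forms and the local existence theorem}, Comm. Pure Appl. Math. 46 (1993), 1221--1268.

\bibitem{KlT} S. Klainerman and D. Tataru, \emph{On the optimal local regularity for Yang-Mills equations in $\R^{4+1}$}, J. Amer. Math. Soc. 12 (1999), 93--116.

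\bibitem{KT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. 58 (2005), 217--284.

\bibitem{L} F. M. Leslie, \emph{Some constitutive equations for liquid crystals}, Arch. Rational Mech. Anal. 28 (1968), 265--283.

\bibitem{S} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein-Gordon equations}, Comm. Pure Appl. Math. 38 (1985), 685--696.

\bibitem{T} D. Tataru, \emph{On global existence and scattering for the wave maps equation}, Amer. J. Math. 123 (2001), 37--77.

\bibitem{W} X. Wang, \emph{Global solution of 2D hyperbolic liquid crystal system for small initial data}, arXiv:2403.18385.

\end{thebibliography}

\end{document}
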